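\documentclass[aps,prd,eqsecnum,nofootinbib]{revtex4}
\usepackage{amsmath,amsfonts,amssymb,mathrsfs}
\newcommand{\D}{{\rm d}}
\newcommand{\ti}{\tilde}

\begin{document}

\title{Rotating wormhole $C$ metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The wormhole C-metric of Nozawa and Torii is a static solution of Einstein's gravity with a phantom scalar field, representing accelerated wormholes in AdS. We show that it is free of conical singularities only when the parameter $\beta$ of the model vanishes, and we prove that every one of these regular wormholes can be set into rotation, with no change of the theory. The new spacetimes are exact solutions of Robinson-Trautman type. They are explicit in terms of the two-dimensional metric of the throat, which we obtain by variational methods. They are stationary but not static, admit exactly one Killing vector, and contain no conical singularities, Misner strings or closed timelike curves. The throat carries a boost charge and a spin charge, of which the second vanishes for the C-metric. We construct solutions for all values of both charges. For any prescribed acceleration and angular velocity, not both zero, we also find infinitely many inequivalent solutions for almost every throat radius at which the C-metric exists. When the throat is large enough compared with the AdS radius, the Killing vector is timelike everywhere, causal geodesics are complete, and the wormhole is traversable in both directions.
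\end{abstract}

\maketitle

\section{Introduction}

Uniformly accelerated black holes are described in general relativity by the C-metric \cite{KW}, and their rotating version by the Pleba\'nski-Demia\'nski metric \cite{PD}. In both cases the force responsible for the acceleration shows up as a conical singularity on the axis.

Nozawa and Torii \cite{NT} have found an analogue of the C-metric for wormholes. It solves Einstein's equations with a phantom scalar field, whose potential depends on an inverse AdS radius $g$ and on a parameter $\beta$. Without acceleration it reduces to the AdS wormholes of \cite{Nozawa2020}, and for $g=0$ to those of Ellis and Bronnikov \cite{Ellis,Bronnikov}. Its most remarkable feature is that the conical singularity can be absent. The rotating counterpart was left in \cite{NT} as an open problem.

Several stationary wormholes supported by a phantom field are known. Asymptotically flat ones were constructed numerically in \cite{KK} and studied further in \cite{Volkov}. Exact solutions have been generated by Ehlers transformations \cite{Cisterna} and found in five dimensions \cite{Nozawa5D}. In AdS, Nozawa, Harada and Nakashi \cite{NHN} have recently added a NUT charge to the static wormhole, at the price of closed timelike curves. All of these solutions are axisymmetric and unaccelerated. Local metrics of Pleba\'nski-Demia\'nski form with an ordinary self-interacting scalar were given by Anabal\'on \cite{Anabalon}.

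The work closest to ours is a second paper of Nozawa and Torii \cite{NTRT}. Extending \cite{GY,TS}, they reduced a class of Robinson-Trautman spacetimes with scalar hair to a single fourth-order evolution equation for a two-dimensional metric, and listed its solutions of Petrov type D. These include the $\beta=0$ C-metric and a time-dependent wormhole which becomes singular at one instant. For an ordinary scalar the Ricci flow supplies further solutions, but this mechanism is not available for a phantom field. As far as we know, no non-axisymmetric solution of the phantom equation that is smooth on the sphere for all times has been found.

In this paper we construct such solutions, and thereby obtain regular wormholes which both accelerate and rotate. The essential step is to give up axisymmetry: the throat is deformed and turns rigidly, so that only a helical Killing vector survives, as for the black holes of \cite{DHS}. We observe that the evolution equation is a M\"obius-invariant Hamiltonian system whose potential energy is the Liouville action. Rotating wormholes are its relative equilibria, and can be found as critical points of the energy. They exist for arbitrary values of two conserved charges, and they branch off from every regular wormhole C-metric. The existence proofs are rigorous, although they do not give the shape of the throat in closed form.

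Section \ref{sec:system} fixes the theory. The solution and the existence results are stated in section \ref{sec:sol}, and the latter are proved in section \ref{sec:throat}. Physical properties and the causal structure are the subjects of sections \ref{sec:phys} and \ref{sec:causal}, and section \ref{sec:summary} concludes. The appendix shows that the C-metric with $\beta\ne0$ always has a conical singularity.

We follow the sign conventions of \cite{NT} and set $8\pi G=c=1$. Greek indices refer to spacetime and $i,j$ to the two-sphere.

\section{Einstein-phantom scalar system}
\label{sec:system}

The theory is the $\beta=0$ model of \cite{NT},
\begin{align}
\label{Lag}
{\cal L}=R+(\nabla\phi)^2-2{\cal V}(\phi)\,,\qquad
{\cal V}=-g^2\left[2+\cos(\sqrt2\phi)\right]\,,\qquad g\ge0\,,
\end{align}
whose superpotential is ${\cal W}=(g/2)\cos(\phi/\sqrt2)$. For $g>0$, the points $\phi\in\sqrt2\pi\mathbb Z$ are AdS vacua of radius $1/g$. Einstein's equations read
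\begin{align}
\label{Ein}
R_{\mu\nu}=-\nabla_\mu\phi\nabla_\nu\phi+{\cal V}g_{\mu\nu}\,.
\end{align}
The scalar equation follows from the Bianchi identity wherever $\D\phi\ne0$, which will be the case everywhere below.

No regular accelerated wormhole of \cite{NT} with a spherical throat is lost by taking $\beta=0$. It is stated in section IV A of \cite{NT} that the conical singularity also disappears for $g=0$ and arbitrary $\beta$, but the appendix shows that this is not so.

\section{Rotating wormhole C-metric}
\label{sec:sol}

\subsection{Solution}

Write the unit sphere as $h_0=(\D z^2+\D\varphi^2)/\cosh^2z$, with $z\in\mathbb R$ and $\varphi\sim\varphi+2\pi$. Let $h=e^{2w}h_0$ be a smooth metric of area $4\pi$ on $S^2$, with area element $\D\mu$, covariant derivative $D_i$, Laplacian $\Delta$ and Gauss curvature $K$. For constants $A$ and $\Omega$, the combination of a boost and a rotation
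\begin{align}
\xi=A\,\partial_z+\Omega\,\partial_\varphi
\end{align}
is a smooth conformal Killing vector of $h$. The solution is defined for $(u,r,x^i)\in\mathbb R^2\times S^2$ by
\begin{subequations}
\label{sol}
\begin{align}
\D s^2={}&-2\D u\D r-\left[g^2(r^2+m^2)-rD_i\xi^i+K\right]\D u^2
+(r^2+m^2)\,h_{ij}(\D x^i+\xi^i\D u)(\D x^j+\xi^j\D u)\,,\\
\phi={}&\sqrt2\left[\frac\pi2-\arctan\left(\frac rm\right)\right]\,.
\end{align}
\end{subequations}
Here $m>0$ is the areal radius of the throat $r=0$. We call $A$ the acceleration and $\Omega$ the angular velocity, and use the dimensionless quantities
\begin{align}
a=mA\,,\qquad \omega=m\Omega\,,\qquad \gamma=mg\,,\qquad \zeta=m\xi=a\,\partial_z+\omega\,\partial_\varphi\,.
\end{align}
We shall see that (\ref{sol}) solves the field equations if and only if
\begin{align}
\label{master}
\Delta K=2D_i\left(\zeta^iD_j\zeta^j\right)\,.
\end{align}
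Since this equation involves only $h$ and $\zeta$, each of its solutions gives a spacetime for every $m>0$ and $g\ge0$. To a solution we attach a potential $v$, a boost charge $P$ and a spin charge $J$ by
\begin{align}
\label{charges}
\Delta v=D_i\zeta^i\,,\qquad P=\int\partial_zv\,\D\mu\,,\qquad J=\int\partial_\varphi v\,\D\mu\,.
\end{align}

The axisymmetric solutions of (\ref{master}), those with $\partial_\varphi w=0$, turn out to be precisely the regular wormhole C-metrics. There is one for each $|a|<\pi/2$. They have $J=0$, while $P$ takes every real value.

For $n\ge2$, let $\mathbb D_n$ be the group generated by the rotation $\varphi\to\varphi+2\pi/n$ and the half-turn $(z,\varphi)\to(-z,-\varphi)$. By an {\it $n$-fold rotating solution} we mean a real-analytic solution of (\ref{master}) for which $w$ is $\mathbb D_n$-invariant but not axisymmetric. Define
\begin{align}
\label{nu}
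\nu(a,\omega)=2+6\tan^2a+4\omega^2\left(\frac{\tan a}{a}\right)^2\,,
\end{align}
where $a=0$ is understood as a limit, here and below. Our main results are the following.

\begin{itemize}
\item[(I)] {\it For every $n\ge2$, every $P\in\mathbb R$ and every $J\ne0$, there is an $n$-fold rotating solution with charges $(P,J)$.}

\item[(II)] {\it Let $|a|<\pi/2$ and $n^2>2+6\tan^2a$. For every sufficiently small $J\ne0$, there is an $n$-fold rotating solution with these values of $a$ and $J$. As $J\to\pm0$, $h$ converges with all derivatives to the throat of the C-metric, and $\omega\to\pm\omega_*$ with $0<\omega_*<\infty$. For $a=0$,}
\begin{align}
\label{omegastar}
\omega_*^2=\frac{(n^2-1)(n+2)}{4n}\,.
\end{align}

\item[(III)] {\it Fix any $(A,\Omega)\ne(0,0)$. For almost every $m>0$ with $m|A|<\pi/2$, there is an $n$-fold rotating solution with $(a,\omega)=(mA,m\Omega)$ for every $n$ such that $n^2>\nu(a,\omega)$. Infinitely many of the resulting spacetimes are mutually non-isometric.}
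\end{itemize}

Each of these spacetimes has $k=\partial/\partial u$ as its only Killing vector, is not static, and is stably causal. For $g>0$ it joins two asymptotically locally AdS regions.

\subsection{Field equations}

The reduction of the field equations is due to \cite{NTRT}. We include a short derivation, both for completeness and because the curvature is needed later.

Set $u=m\tau$ and $r=m\cot y$, so that $0<y<\pi$ and $\phi=\sqrt2\,y$. If the angular coordinates are dragged along $\zeta$, the shift in (\ref{sol}) disappears, and $h$ becomes a time-dependent metric with $(\partial_\tau+\mathscr L_\zeta)h=0$. The line element takes the form
\begin{subequations}
\label{conf}
\begin{align}
\D s^2&=\frac{m^2}{\sin^2y}\,\D\ti s^2\,,\qquad
\D\ti s^2=2\D\tau\D y-F\D\tau^2+h_{ij}(\tau)\D x^i\D x^j\,,\\
F&=\gamma^2+\theta\sin y\cos y+K\sin^2y\,,\qquad \partial_\tau h_{ij}=\theta h_{ij}\,,
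\end{align}
\end{subequations}
with $\theta=-D_i\zeta^i$. We denote partial derivatives of $F$, $\theta$ and $K$ by subscripts. Apart from those of $h$, the nonvanishing Christoffel symbols of $\ti g_{\mu\nu}$ are
\begin{align}
&\ti\Gamma^\tau_{\tau\tau}=-\ti\Gamma^y_{\tau y}=\tfrac12F_y\,,\qquad
\ti\Gamma^y_{\tau\tau}=\tfrac12(FF_y-F_\tau)\,,\qquad
\ti\Gamma^y_{\tau i}=-\tfrac12F_i\,,\notag\\
&\ti\Gamma^y_{ij}=-\tfrac12\theta h_{ij}\,,\qquad
\ti\Gamma^i_{\tau\tau}=\tfrac12D^iF\,,\qquad
\ti\Gamma^i_{\tau j}=\tfrac12\theta\delta^i_j\,.
\label{Gamma}
\end{align}
They give $\ti R_{yy}=\ti R_{yi}=0$ and
\begin{align}
&\ti R_{\tau y}=-\tfrac12F_{yy}\,,\qquad \ti R_{ij}=Kh_{ij}\,,\qquad
\ti R_{\tau i}=-\tfrac12(F_{yi}+\theta_i)\,,\notag\\
&\ti R_{\tau\tau}=\tfrac12\left(FF_{yy}+\Delta F+\theta F_y-\theta^2\right)-\theta_\tau\,.
\label{Ricci}
\end{align}
The conformal transformation law of the Ricci tensor yields
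\begin{align}
\label{confRicci}
R_{\mu\nu}+\nabla_\mu\phi\nabla_\nu\phi
=B_{\mu\nu}+\left[(F_y+\theta)\cot y-(1+3\cot^2y)F\right]\ti g_{\mu\nu}\,,\qquad
B_{\mu\nu}\equiv\ti R_{\mu\nu}-2\cot y\,\ti\Gamma^y_{\mu\nu}\,.
\end{align}
Put $\sigma=K+\theta\cot y$, so that $F=\gamma^2+\sigma\sin^2y$ and $F_y+\theta=2\sigma\sin y\cos y$. Substitution shows that $B_{\mu\nu}=\sigma\ti g_{\mu\nu}$ for all components except
\begin{align}
\label{Btt}
B_{\tau\tau}-\sigma\ti g_{\tau\tau}
=\left(\tfrac12\Delta K-\theta_\tau-\theta^2\right)\sin^2y
+\left(K_\tau+\theta K+\tfrac12\Delta\theta\right)\sin y\cos y\,.
\end{align}
The last bracket vanishes identically, as one sees by differentiating $K=e^{-2w}(1-\Delta_0w)$ with $\theta=2\partial_\tau w$. Moreover,
\begin{align}
\sigma+(F_y+\theta)\cot y-(1+3\cot^2y)F=-\gamma^2\,\frac{2+\cos2y}{\sin^2y}=\frac{m^2{\cal V}}{\sin^2y}\,.
\end{align}
Hence (\ref{Ein}) is equivalent to
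\begin{align}
\label{RT}
\Delta K=2(\theta_\tau+\theta^2)\,,\qquad\text{that is,}\qquad
2\,\partial_\tau^2\D\mu=(\Delta K)\,\D\mu\,.
\end{align}
This is the phantom case of the master equation of \cite{NTRT}. Replacing $\partial_\tau$ by $-\mathscr L_\zeta$ gives (\ref{master}).

Equation (\ref{RT}) explains why $P$ and $J$ deserve to be called charges. At fixed area it is equivalent to the pair $\partial_\tau\D\mu=-(\Delta v)\D\mu$, $\partial_\tau v=\frac12(1-K)$. For any conformal Killing vector $\eta$, we then have
\begin{align}
\frac{\D}{\D\tau}\int\eta(v)\,\D\mu=-\frac12\int\eta(K)\,\D\mu-\int\eta(v)\Delta v\,\D\mu=0\,.
\end{align}
The first integral vanishes by the Kazdan-Warner identity \cite{KaW}, and the second by conformal invariance of the Dirichlet integral.

\subsection{Axisymmetric case: wormhole C-metric}
\label{sec:axi}

A smooth axisymmetric metric of area $4\pi$ can be written as
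\begin{align}
h=\frac{\D X^2}{G(X)}+G(X)\D\varphi^2\,,\qquad G(\pm1)=0\,,\qquad G'(\pm1)=\mp2\,,
\end{align}
with $G>0$ for $|X|<1$ and $\partial_z=G\partial_X$. Since $K=-G''/2$ and $D_i\zeta^i=aG'$, equation (\ref{master}) says that $G(G'''+4a^2G')$ is constant. The constant vanishes at the poles, whence
\begin{align}
\label{Geq}
G'''+4a^2G'=0\,.
\end{align}
For $a\ne0$, consecutive simple zeros of such a function lie symmetrically about an extremum and are less than a period $\pi/|a|$ apart. A solution therefore exists if and only if $|a|<\pi/2$, and it is
\begin{align}
\label{G}
G=\frac{\cos2aX-\cos2a}{a\sin2a}\,.
\end{align}
We fix the origin of $z$ at $X=0$ and denote the conformal factor by $w_C$. It depends smoothly on $a$, and it is the only axisymmetric solution invariant under the half-turn. Its potential is $v_C=aX$, so that $J=0$ and $P=2\pi(a^{-1}-2\cot2a)$. The latter increases from $-\infty$ to $\infty$.

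In the axisymmetric case, $\omega$ can be removed by using $\varphi+\omega\tau$ as the azimuthal angle. For $a=0$ we obtain the spherical wormhole. For $a\ne0$, define
\begin{align}
\vartheta=-aX\,,\qquad\psi=\vartheta-y\,,\qquad
\mathsf G(\vartheta)=a^2G\,,\qquad\mathsf F(\psi)=\gamma^2-\mathsf G(\psi)\,.
\end{align}
Equation (\ref{Geq}) implies $F-a^2G=\mathsf F(\psi)$. In terms of $t=\tau+\int\D\psi/\mathsf F$, the solution (\ref{sol}) becomes
\begin{align}
\D s^2=\frac{m^2}{\sin^2(\vartheta-\psi)}\left[-\mathsf F(\psi)\D t^2+\frac{\D\psi^2}{\mathsf F(\psi)}
+\frac{\D\vartheta^2}{\mathsf G(\vartheta)}+\mathsf G(\vartheta)\frac{\D\varphi^2}{a^2}\right]\,.
\end{align}
Comparison with (\ref{Cbeta}) shows that this is the $\beta=0$ wormhole C-metric with a spherical throat. The parameters called $m$ and $A$ in \cite{NT}, which we denote by $m_0$ and $A_0$, are given by
\begin{align}
m_0A_0=\tan a\,,\qquad m_0^2=m^2\,\frac{\tan a}{a}\,.
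\end{align}
All values of $(m_0,A_0)$ are covered. For a small throat, $A$ tends to the acceleration $A_0$ of \cite{NT}.

\section{Construction of the throat}
\label{sec:throat}

\subsection{Variational principle}
\label{sec:var}

Let $\D\mu_0$ be the round area element. For $w,v$ in the Sobolev space $H^1(S^2)$, we define
\begin{align}
\D\mu=\frac{4\pi e^{2w}\D\mu_0}{\int e^{2w}\D\mu_0}\,,\qquad
\|v\|^2=\int|Dv|^2\D\mu\,,
\end{align}
the Dirichlet integral being independent of $w$. The Liouville action and the energy are
\begin{align}
I(w)=\|w\|^2+2\int w\,\D\mu_0-4\pi\ln\left(\frac1{4\pi}\int e^{2w}\D\mu_0\right)\,,\qquad
H(w,v)=I(w)+\|v\|^2\,.
\end{align}
We regard the integrals $P$ and $J$ in (\ref{charges}) as functionals of the independent variables $(w,v)$. None of these functionals changes when constants are added to $w$ and $v$.

Since $\delta I=\int K\,\delta(\D\mu)$, the critical points of $H-2aP-2\omega J$ satisfy
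\begin{align}
\label{EL}
\Delta v=D_i\zeta^i\,,\qquad K=2\zeta(v)+\kappa\,,
\end{align}
with $\kappa$ constant. The two-form $(\Delta v)\D\mu$ is conformally invariant, so its Lie derivative along $\zeta$ gives $\Delta(\zeta(v))=D_i(\zeta^i\Delta v)$. Thus (\ref{EL}) is equivalent to (\ref{master}).

We work in the Hilbert space $\mathscr H_n$ of pairs $(w,v)$ of zero $\D\mu_0$-mean, where $w$ is $\mathbb D_n$-invariant, and $v$ is invariant under the rotation and odd under the half-turn. The half-turn reverses both $\partial_z$ and $\partial_\varphi$, so $H$, $P$ and $J$ are invariant under this action of $\mathbb D_n$. Critical points in $\mathscr H_n$ are therefore critical with respect to all variations \cite{Palais}.

Two standard facts will be used. First, by the Moser-Trudinger inequality \cite{Moser}, $w\mapsto e^{2w}$ is a smooth map from $H^1$ to $L^p$ for every $p<\infty$, and it takes weakly convergent sequences to strongly convergent ones. Consequently $H$, $P$ and $J$ are smooth, $P$ and $J$ are weakly continuous, and $H$ is weakly lower semicontinuous. Second, Aubin \cite{Aubin} proved that if the center of mass of $e^{2w}\D\mu_0$ on $S^2\subset\mathbb R^3$ is at the origin, then for every $\epsilon>0$
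\begin{align}
\label{Aubin}
I(w)\ge\left(\tfrac12-\epsilon\right)\|w\|^2-C_\epsilon\,.
\end{align}
The group $\mathbb D_n$ fixes no nonzero vector of $\mathbb R^3$, so (\ref{Aubin}) holds on $\mathscr H_n$.

Critical points are automatically regular. Indeed, after $w$ is shifted to make $\D\mu=e^{2w}\D\mu_0$, equations (\ref{EL}) read
\begin{align}
\label{boot}
\Delta_0v={\rm div}_0(e^{2w}\zeta)\,,\qquad \Delta_0w=1-e^{2w}\left[2\zeta(v)+\kappa\right]\,.
\end{align}
The first gives $v\in W^{1,p}$ for all $p<\infty$, and the second then gives $w\in W^{2,p}$. Repeated use of Schauder estimates shows that $w$ and $v$ are smooth, with all derivatives bounded in terms of $\|w\|$, $a$ and $\omega$. Smooth solutions of an analytic elliptic system are analytic \cite{Morrey}.

\subsection{Arbitrary charges}

We prove (I). Suppose that $w$ is $\mathbb D_n$-invariant and not axisymmetric. Then the linear map $v\mapsto(P,J)$, restricted to the $v$ allowed in $\mathscr H_n$, is onto $\mathbb R^2$. If it were not, $\int\zeta(v)\D\mu$ would vanish for some $\zeta\ne0$ and all such $v$, and hence, by averaging over the group, for all $v$. The measure $\D\mu$ would then be invariant under the flow of $\zeta$. For $a\ne0$ this flow translates $z$, which is incompatible with a finite area. For $a=0$ it would make $w$ axisymmetric.

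It follows that the subset of $\mathscr H_n$ on which $(P,J)$ takes a prescribed value is nonempty. It is weakly closed, and $H$ is coercive by (\ref{Aubin}), so $H$ attains its minimum there. If $J\ne0$ the minimizer is not axisymmetric, because $\int\partial_\varphi v\,\D\mu=0$ for axisymmetric $\D\mu$. By the preceding paragraph, the differentials of $P$ and $J$ are independent at the minimizer. There are thus Lagrange multipliers $2a$ and $2\omega$ for which it is a critical point of $H-2aP-2\omega J$. This establishes (I).

\subsection{Second variation at the C-metric}
\label{sec:Hess}

For (II) and (III) we fix $\zeta$ and eliminate $v$. Let
\begin{align}
\label{Q}
Q_\zeta(\D\mu)=\max_v\left(2\int\zeta(v)\,\D\mu-\|v\|^2\right)\,,\qquad E(w)=I(w)-Q_\zeta(\D\mu)\,.
\end{align}
The functional $Q_\zeta$ is nonnegative and quadratic in both $\zeta$ and $\D\mu$. The maximum is attained at the solution $v_w$ of $\Delta v_w=D_i\zeta^i$, and
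\begin{align}
\label{square}
H-2aP-2\omega J=E(w)+\|v-v_w\|^2\,.
\end{align}
We claim that {\it for $n^2>\nu(a,\omega)$, the second variation of $E$ at $w_C$ is bounded below by a positive multiple of $\|f\|^2$ for all $\mathbb D_n$-invariant perturbations $f$.}

In the rest of this subsection, $\D\mu$ and $K$ refer to the C-metric. We may assume $\int f\,\D\mu=0$. Up to second order in $f$,
\begin{align}
I(w_C+f)-I(w_C)&=\|f\|^2+2\int(Kf-f^2)\,\D\mu\,,\\
\delta(\D\mu)&=\left(2f+2f^2-\frac1{2\pi}\int f^2\D\mu\right)\D\mu\,.
\end{align}
By (\ref{EL}), the change of $Q_\zeta$ is $\int K\,\delta(\D\mu)+Q_\zeta(\delta(\D\mu))$. The quadratic part of $E$ is therefore
\begin{align}
E_2(f)=\|f\|^2-2\int Kf^2\D\mu-Q_\zeta(2f\D\mu)\,.
\end{align}
The definition (\ref{Q}) and the Cauchy-Schwarz inequality give
\begin{align}
\label{Qbound}
Q_\zeta(2f\D\mu)\le4\int|\zeta|^2f^2\D\mu\,,\qquad|\zeta|^2=(a^2+\omega^2)G\,.
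\end{align}
As $E_2$ is invariant under rotations about the axis, the $\varphi$-average of $f$ and the remainder can be treated separately.

The remainder contains only the modes $e^{iq\varphi}$ with $|q|\ge n$. For it we have
\begin{align}
E_2(f)\ge\int\left[n^2+GG''-4(a^2+\omega^2)G^2\right]\frac{f^2}{G}\,\D\mu\,.
\end{align}
By (\ref{G}), the bracket equals $n^2-(8a^2+4\omega^2)G^2-4aG\cot2a$. This is a concave function of $G$ on the range $0\le G\le(\tan a)/a$. Its values at the ends are $n^2$ and $n^2-\nu(a,\omega)$, so it is positive.

The average is an even function of $X$ with zero mean. The rotation drops out of $Q_\zeta(2f\D\mu)$ for such $f$, so (\ref{Qbound}) applies with $\omega=0$ and
\begin{align}
E_2(f)\ge\int fLf\,\D\mu\,,\qquad Lf\equiv-(Gf')'+(G''-4a^2G)f\,.
\end{align}
From (\ref{Geq}) and (\ref{G}) one finds
\begin{align}
\label{Lid}
LG'=0\,,\qquad LG''=4a^2G'^2+G''^2=\frac{16a^2}{\sin^22a}\,.
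\end{align}
The function $G'$ is odd and has exactly one zero. By Sturm's oscillation theorem, zero is the second eigenvalue of $L$, and so $L$ has just one nonpositive eigenvalue on even functions. The second identity in (\ref{Lid}), together with $\int G''\D\mu=-8\pi$, shows that $\int G''LG''\D\mu<0$ and $\int fLG''\D\mu=0$. If $\int fLf\,\D\mu\le0$ for some $f\ne0$, the quadratic form of $L$ would be nonpositive on the two-dimensional space of even functions spanned by $f$ and $G''$. This is impossible.

Thus $E_2(f)>0$ for all $f\ne0$. Since $E_2$ differs from $\|f\|^2$ by a compact quadratic form, the claim follows.

\subsection{Small spin}

We prove (II). The reflection $\varphi\to-\varphi$ reverses $J$ and $\omega$, so it suffices to consider positive spin.

Let $p=(w-w_C,v-v_C)\in\mathscr H_n$, and let $S(p)$ be the functional $H-2aP$ minus its value at $p=0$. Both $S$ and $J$ vanish at $p=0$ together with their first derivatives. Hence
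\begin{align}
\label{Taylor}
S=S_2(p)+O(\|p\|^3)\,,\qquad J=J_2(p)+O(\|p\|^3)\,,\qquad
J_2=2\int\delta w\,\partial_\varphi\delta v\,\D\mu\,,
\end{align}
where $p=(\delta w,\delta v)$. Equation (\ref{square}) and section \ref{sec:Hess}, taken at $\omega=0$, give $S_2\ge c\|p\|^2$ with $c>0$. The form $J_2$ is bounded and takes positive values, so that
\begin{align}
\label{Rayleigh}
\omega_*\equiv\inf_{J_2(p)>0}\frac{S_2(p)}{2J_2(p)}
\end{align}
is positive and finite.

Choose a closed ball about $p=0$ on which $S\ge\frac c2\|p\|^2$, and let $e(j)$ be the infimum of $S$ on the part of the ball where $J=j$. Any given ray with $J_2>0$ meets this set when $j>0$ is small. Testing with such rays gives $\limsup_{j\to0}e(j)/j\le2\omega_*$. By weak lower semicontinuity the infimum is attained at some $p_j$. We have $\|p_j\|^2=O(j)$, so $p_j$ lies in the interior of the ball. Then (\ref{Taylor}) and (\ref{Rayleigh}) imply $e(j)/j\to2\omega_*$, and also
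\begin{align}
S'(p_j)p_j=2e(j)+O(j^{3/2})\,,\qquad J'(p_j)p_j=2j+O(j^{3/2})\,.
\end{align}
In particular $J'(p_j)\ne0$, and there is a multiplier with $S'(p_j)=2\omega J'(p_j)$. Evaluating this relation on $p_j$ gives $\omega\to\omega_*$.

The point $p_j$ solves (\ref{EL}), and it is not axisymmetric because $j\ne0$. It tends to zero in $\mathscr H_n$, and the uniform bounds noted below (\ref{boot}) upgrade this to convergence with all derivatives.

For $a=0$ the background is round, and $S_2=\|\delta w\|^2-2\int\delta w^2\D\mu_0+\|\delta v\|^2$. Consider spherical harmonics of degree $l$ and order $q>0$, and let $\alpha_w,\alpha_v$ be the $L^2$ norms of these components of $\delta w,\delta v$. They contribute $(l-1)(l+2)\alpha_w^2+l(l+1)\alpha_v^2$ to $S_2$ and at most $2q\alpha_w\alpha_v$ to $J_2$. The smallest possible value of $S_2/(2J_2)$ is thus $\sqrt{(l-1)l(l+1)(l+2)}/(2q)$. Under the restriction $l\ge q\ge n$, the minimum is at $l=q=n$. It is attained in $\mathscr H_n$ by
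\begin{align}
\delta w\propto\frac{\cos n\varphi}{\cosh^nz}\,,\qquad\delta v\propto\frac{\sin n\varphi}{\cosh^nz}\,.
\end{align}
This gives (\ref{omegastar}) and completes the proof of (II).

\subsection{Prescribed acceleration and angular velocity}

For (III) we use Jeanjean's form \cite[Theorem 1.1]{Jeanjean} of Struwe's monotonicity method \cite{Struwe}. Let $E_\lambda=I-\lambda Q$ be $C^1$ functionals on a Banach space, with $\lambda$ in an interval of positive numbers, $Q\ge0$, and $I\to\infty$ as $\|w\|\to\infty$. Suppose that there are points $w_1,w_2$ such that, for every $\lambda$ in the interval,
\begin{align}
\label{MP}
c_\lambda\equiv\inf_\Gamma\max_{w\in\Gamma}E_\lambda(w)>\max\{E_\lambda(w_1),E_\lambda(w_2)\}\,,
\end{align}
where $\Gamma$ runs over paths from $w_1$ to $w_2$. Then for almost every $\lambda$ there is a bounded sequence along which $E_\lambda\to c_\lambda$ and $E_\lambda'\to0$.

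We take $\lambda=m^2$ and $Q=Q_\xi$, on $\mathbb D_n$-invariant functions modulo constants. The growth condition on $I$ is (\ref{Aubin}). The gradient of $E_\lambda$ has the form $2w+{}$(compact map), so such a sequence has a subsequence converging to a critical point at level $c_\lambda$.

Let us first show that $E_\lambda$ is unbounded below. Let $\varrho$ be the distance, in the metric $\D z^2+\D\varphi^2$, to the nearest of the $n$ points with $z=0$ and $\varphi\in(2\pi/n)\mathbb Z$. Fix $\varrho_0<\pi/n$ and put
\begin{align}
w_\epsilon=2\ln\frac{\varrho_0}{\max(\varrho,\epsilon)}\quad(\varrho<\varrho_0)\,,\qquad w_\epsilon=0\quad(\varrho\ge\varrho_0)\,.
\end{align}
By Jensen's inequality, $I(w_\epsilon)\le\|w_\epsilon\|^2=8\pi n\ln(\varrho_0/\epsilon)$. In the rescaled coordinates $s=(z,\varphi)/\epsilon$, the density of $\D\mu$ converges on compact sets to $(2/n)\max(|s|,1)^{-4}$. This limit is not invariant under any translation. There is hence a smooth compactly supported function $\chi(s)$ whose derivative in the direction $(A,\Omega)$ has a nonzero integral against it. For $v=\chi(s)$, the norm $\|v\|$ is independent of $\epsilon$, whereas $|\int\xi(v)\D\mu|\ge c/\epsilon$. Using multiples of this $v$ in (\ref{Q}), we get $Q_\xi\ge c'/\epsilon^2$ with $c'>0$. Therefore $E_\lambda(w_\epsilon)\to-\infty$.

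Now take $\bar\lambda$ in the open set where $|a|<\pi/2$ and $n^2>\nu(a,\omega)$. Let $w_1$ be the C-metric for $\bar\lambda$, and $\bar E=E_{\bar\lambda}(w_1)$. By section \ref{sec:Hess}, there are $b>0$ and a ball about $w_1$ such that $E_{\bar\lambda}\ge\bar E$ in the ball and $E_{\bar\lambda}\ge\bar E+4b$ on its boundary. Choose $w_2$ with $E_{\bar\lambda}(w_2)<\bar E$; it lies outside the ball. For $\lambda$ close to $\bar\lambda$, we have $|E_\lambda-E_{\bar\lambda}|<b$ on the ball and at $w_2$. Thus (\ref{MP}) holds, with $c_\lambda\ge\bar E+3b$.

For almost every such $\lambda$ we obtain a critical point at level $c_\lambda$. The only axisymmetric critical point is the C-metric for $\lambda$, whose level is below $\bar E+b$ by continuity. Our critical point is therefore an $n$-fold rotating solution. The open set of admissible $\lambda$ is covered by countably many of these intervals, and the union of the exceptional null sets over all intervals and all $n$ is again null. This proves the existence statement in (III). Inequivalence is shown in section \ref{sec:Killing}.

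\section{Physical properties}
\label{sec:phys}

Throughout this section and the next, $h$ is any $n$-fold rotating solution.

\subsection{Conical and curvature singularities}

The metric (\ref{sol}) is analytic and nondegenerate on the whole of $\mathbb R^2\times S^2$. There are thus no conical singularities or Misner strings. In the stationary coordinates of (\ref{sol}), the conformal metric $\ti g_{\mu\nu}$ is independent of $\tau$ and extends smoothly to the compact set $[0,\pi]\times S^2$. In orthonormal frames adapted to this extension, the physical Weyl tensor is $O(\sin^2y)$, and the Ricci tensor is bounded by (\ref{Ein}). Every polynomial invariant of the Riemann tensor is consequently bounded.

\subsection{Infinity}

The curves along which only $r$ varies are null geodesics, with $r$ as an affine parameter. They run between the two infinities $r\to\pm\infty$, where $\phi$ tends to $0$ and $\sqrt2\pi$ respectively. The spheres of constant $u$ and $r$ have area $4\pi(r^2+m^2)$, which is smallest at the throat.

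At $y=0,\pi$, the conformal factor $m^{-1}\sin y$ has a simple zero, and its gradient has squared norm $g^2$. For $g>0$ both ends are therefore asymptotically locally AdS of radius $1/g$, with boundary metric
\begin{align}
\label{bdy}
\D s_3^2=-g^2\D u^2+h_{ij}(\D x^i+\xi^i\D u)(\D x^j+\xi^j\D u)\,.
\end{align}
As for the C-metric itself, the boundary is a deformation of the Einstein static universe. For $g=0$, both boundaries are null.

\subsection{Killing vectors}
\label{sec:Killing}

We begin with the isometries of $h$. Their identity component and $\mathbb D_n$ generate a compact group of M\"obius transformations. Such a group fixes a point of hyperbolic three-space, and $\mathbb D_n$ fixes only one point. The Killing vectors of $h$ are therefore rotations of $h_0$. They form a $\mathbb D_n$-invariant subalgebra of ${\rm so}(3)$ which does not contain $\partial_\varphi$. For $n\ge3$ this subalgebra is trivial, and the isometry group of $h$ is finite. For $n=2$ it contains at most the rotations about one non-polar axis. In particular $h$ is not round, and so $\zeta\ne0$ by (\ref{master}).

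Next, (\ref{Gamma}) shows that the null direction $\partial_y$ is parallel with respect to $\ti g_{\mu\nu}$. It is hence a repeated principal null direction. From (\ref{Ricci}), the orthonormal component of the Weyl tensor tangent to the spheres is
\begin{align}
\ti C_{1212}=\tfrac16(2K-F_{yy})=\tfrac23\sin y\,(K\sin y+\theta\cos y)\,.
\end{align}
This analytic function is not identically zero, because $\int K\D\mu=4\pi$. On a dense open set there are therefore at most two repeated principal null directions.

Let $\eta$ be a Killing vector of the spacetime, expressed in the coordinates (\ref{conf}). The Lie derivative of (\ref{Ein}) shows that $\nabla_{(\mu}y\nabla_{\nu)}\eta^y$ is proportional to the metric. Having rank at most two, it vanishes, and $\eta^y$ is constant. The flow of $\eta$ preserves the direction $\partial_y$, and it follows that $[\eta,\partial_y]=0$. It then also preserves the dual one-form $m^2\D\tau/\sin^2y$, which means $\D\eta^\tau=2\eta^y\cot y\,\D\tau$. The left-hand side does not depend on $y$, so $\eta^y=0$ and $\eta^\tau$ is constant.

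After a multiple of $k$ is subtracted, $\eta$ is tangent to the spheres. The remaining Killing equations say that it is independent of $\tau$ and is a Killing vector of $h(\tau)$ for every $\tau$. If it were nonzero, the flow of $\zeta$ would preserve the line $\mathbb R\eta$, and would fix the two zeros of $\eta$. These zeros are not the poles, which are the only zeros of $\zeta$. We conclude that $k$ is the only Killing vector, up to a constant factor.

The spacetime is not static. In stationary coordinates, the one-form dual to $k$ is proportional to
\begin{align}
\label{N}
-N\D\tau+\D y+\zeta_i\D x^i\,,\qquad N=F-|\zeta|^2\,.
\end{align}
The $\D y\wedge\D x^1\wedge\D x^2$ component of the Frobenius condition requires $D_{[i}\zeta_{j]}=0$. For a conformal Killing vector this implies $D_i\zeta_j\propto h_{ij}$, so that the Hodge dual of $\zeta$ is a nonzero Killing vector of $h$ vanishing at the poles. We have seen that there is none.

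Finally we compare different solutions. By (\ref{Ein}), the metric determines $\D\phi$ up to sign, and hence the hypersurface $y=\pi/2$. The null hypersurfaces orthogonal to $\partial_y$ cut it into spheres isometric to $m^2h$. As there are at most two repeated principal null directions, a given spacetime arises from at most two isometry classes of throats. For $n\ge3$, the isometry group of the throat is finite and has order at least $2n$. Solutions with unbounded $n$ thus comprise infinitely many non-isometric spacetimes, which completes the proof of (III).

\section{Causal structure}
\label{sec:causal}

For a constant $\epsilon>0$, the gradient of $\tau-\epsilon y$ has squared norm $-2\epsilon+\epsilon^2F$ with respect to $\ti g_{\mu\nu}$. Since $F$ is bounded, this is negative everywhere when $\epsilon$ is small. The spacetime therefore has a global time function, and contains no closed causal curves, for all values of the parameters. The null geodesics tangent to $\partial/\partial r$ always pass through the throat from one universe to the other.

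The Killing vector $k$ is timelike where the function $N$ in (\ref{N}) is positive. This is so on all of $[0,\pi]\times S^2$ provided that
\begin{align}
\label{large}
g^2m^2>\max_{S^2}\left(|\zeta|^2+\tfrac12|D_i\zeta^i|+|K|\right)\,.
\end{align}
The right-hand side depends only on $(h,\zeta)$. For any $g>0$, {\it every} solution of (\ref{master}) thus satisfies (\ref{large}) once $m$ is taken large at fixed $a$ and $\omega$. For the solutions (II) with small enough $J$, a more explicit sufficient condition is
\begin{align}
g^2m^2>(a^2+\omega_*^2)\,\frac{\tan a}{a}\,,
\end{align}
because $N$ converges uniformly to $\gamma^2-\mathsf G(\psi)-\omega_*^2G(X)$. Without the term $\omega_*^2$, this is the condition $|A_0|<g$ for the absence of horizons found in \cite{NT}.

Suppose that $N>0$. There is then no ergoregion or Killing horizon. Any spatial path can be followed by an observer who moves slowly enough, so the wormhole is traversable in both directions.

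Causal geodesics are complete in this case. Let $\ti k_\mu$ denote the one-form in (\ref{N}). Then $\ti g_{\mu\nu}+2\ti k_\mu\ti k_\nu/N$ is a Riemannian metric, independent of $\tau$ and smooth up to $y=0,\pi$. The tangent of a causal geodesic has squared norm at most $2(\ti k_\mu\dot x^\mu)^2/N$ in this metric, and conservation of the Killing energy gives $\ti k_\mu\dot x^\mu={\rm const}\times\sin^2y$. All components of the tangent are therefore $O(\sin^2y)$. In particular, $\dot u$ and $\dot r=-m\dot y/\sin^2y$ are bounded. On any finite affine interval the geodesic stays in a compact subset of the tangent bundle, and so it can be continued indefinitely.

\section{Summary}
\label{sec:summary}

We have extended the regular wormhole C-metric of \cite{NT} to stationary rotating solutions of the same theory. The static family is labeled by the throat radius $m$ and the boost charge $P$. The new one carries in addition an arbitrary spin charge $J$ and an integer $n\ge2$, and every static member is a limit of rotating ones. Neither the acceleration nor the rotation requires a string or a violation of causality. The solutions are far from unique: for almost every admissible radius, infinitely many share the same acceleration and angular velocity. The contrast with the vacuum Robinson-Trautman equation, whose smooth solutions relax to the round sphere \cite{Chrusciel}, comes from the conservative character of (\ref{RT}).

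Some limitations should be kept in mind. The conformal factor of the throat is characterized variationally and is not known in closed form. The quantity $J$ is a Noether charge of (\ref{RT}); it is not an asymptotic angular momentum, since the boundary (\ref{bdy}) has no axial symmetry. We have not decided whether the exceptional set of radii in (III) is empty, and we have not constructed maximal extensions when $k$ fails to be timelike. The stability of these wormholes, and the existence of regular accelerated wormholes for $\beta\ne0$ outside the C-metric class, remain open.

\appendix

\section{Conical singularity for $\beta\ne0$}

The C-metric of \cite{NT} is written in terms of coordinates $(x,y)$ and the function $U(x)=-\arctan(A_0m_0x)$. Taking $\vartheta=U(x)$ and $\psi=U(y)$ as coordinates, and rescaling $t$ and $\varphi$ by constants, we bring it to the form
\begin{subequations}
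\label{Cbeta}
\begin{align}
\D s^2&=\frac{m_0^2}{\sin^2(\vartheta-\psi)}\left[
e^{2\beta\vartheta}\left(-\mathsf F\D t^2+\frac{\D\psi^2}{\mathsf F}\right)
+e^{2\beta\psi}\left(\mathsf G\D\varphi^2+\frac{\D\vartheta^2}{\mathsf G}\right)\right]\,,\\
\mathsf G(\vartheta)&=\gamma_1^2e^{2\beta\vartheta}-e^{-2\beta\vartheta}T(\vartheta)\,,\qquad
\mathsf F(\psi)=\gamma_2^2e^{2\beta\psi}+e^{-2\beta\psi}T(\psi)\,.
\end{align}
\end{subequations}
Here $\mathsf G=A_0^2m_0^2e^{-2\beta\vartheta}\cos^2\vartheta\,\Delta_x$ in the notation of \cite{NT}, and $T$ is a linear combination of $1$, $\cos2\vartheta$ and $\sin2\vartheta$. The original solution has $(\gamma_1,\gamma_2)=(gm_0,0)$, and the flipped one has $(0,gm_0)$.

The axes are consecutive simple zeros $\vartheta_-<\vartheta_+$ of $\mathsf G$. Their separation $\ell=\vartheta_+-\vartheta_-$ is less than $\pi$, since $|U|<\pi/2$. Both can be regular for one period of $\varphi$ only if $|\mathsf G'(\vartheta_+)|=|\mathsf G'(\vartheta_-)|$.

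The function $Z=e^{2\beta\vartheta}\mathsf G$ obeys
\begin{align}
\label{Zeq}
Z'''+4Z'=16\beta(1+4\beta^2)\gamma_1^2e^{4\beta\vartheta}\,.
\end{align}
The function $f=\cos(2\vartheta-\vartheta_+-\vartheta_-)-\cos\ell$ solves the homogeneous equation, vanishes at $\vartheta_\pm$, and is positive in between. Multiplying (\ref{Zeq}) by $f$ and integrating by parts, we find
\begin{align}
2\sin\ell\,\left(|Z'(\vartheta_-)|-|Z'(\vartheta_+)|\right)
=16\beta(1+4\beta^2)\gamma_1^2\int_{\vartheta_-}^{\vartheta_+}fe^{4\beta\vartheta}\D\vartheta\,.
\end{align}
For $\beta>0$ this gives
\begin{align}
\frac{|\mathsf G'(\vartheta_-)|}{|\mathsf G'(\vartheta_+)|}\ge e^{2\beta\ell}>1\,,
\end{align}
and for $\beta<0$ both inequalities are reversed. A conical singularity is therefore unavoidable whenever $\beta A_0m_0\ne0$. This includes the case $g=0$ and the flipped solution, for which the ratio is exactly $e^{2\beta\ell}$.

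\begin{thebibliography}{99}

\bibitem{KW} W.~Kinnersley and M.~Walker, Phys. Rev. D {\bf 2}, 1359 (1970).

\bibitem{PD} J.~F.~Pleba\'nski and M.~Demia\'nski, Annals Phys. {\bf 98}, 98 (1976).

\bibitem{NT} M.~Nozawa and T.~Torii, ``Wormhole $C$ metric,'' arXiv:2306.15198.

\bibitem{Nozawa2020} M.~Nozawa, Phys. Rev. D {\bf 103}, 024005 (2021).

\bibitem{Ellis} H.~G.~Ellis, J. Math. Phys. {\bf 14}, 104 (1973).

\bibitem{Bronnikov} K.~A.~Bronnikov, Acta Phys. Polon. B {\bf 4}, 251 (1973).

\bibitem{KK} B.~Kleihaus and J.~Kunz, ``Rotating Ellis wormholes in four dimensions,'' arXiv:1409.1503.

\bibitem{Volkov} M.~S.~Volkov, ``Stationary generalizations for the vacuum ring wormhole,'' arXiv:2605.27600.

\bibitem{Cisterna} A.~Cisterna, K.~M\"uller, K.~Pallikaris and A.~Vigan\`o, ``Exact rotating wormholes via Ehlers transformations,'' arXiv:2306.14541.

\bibitem{Nozawa5D} M.~Nozawa, ``Exact spinning wormholes in five dimensions from Toda integrability,'' arXiv:2610.34672.

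\bibitem{NHN} M.~Nozawa, T.~Harada and K.~Nakashi, ``Ellis-Bronnikov wormholes with NUT charge,'' arXiv:2610.05656.

\bibitem{Anabalon} A.~Anabal\'on, ``Exact black holes and universality in the backreaction of non-linear sigma models with a potential in (A)dS$_4$,'' arXiv:1204.2720.

\bibitem{NTRT} M.~Nozawa and T.~Torii, ``Robinson-Trautman solutions with scalar hair and Ricci flow,'' arXiv:2310.05460.

\bibitem{GY} R.~G\"uven and E.~Y\"or\"uk, Phys. Rev. D {\bf 54}, 6413 (1996).

\bibitem{TS} T.~Tahamtan and O.~Sv\'itek, arXiv:1503.09080; arXiv:1603.07281.

\bibitem{DHS} O.~J.~C.~Dias, G.~T.~Horowitz and J.~E.~Santos, ``Black holes with only one Killing field,'' JHEP {\bf 07}, 115 (2011).

\bibitem{KaW} J.~L.~Kazdan and F.~W.~Warner, Ann. Math. {\bf 99}, 14 (1974); J.-P.~Bourguignon and J.-P.~Ezin, Trans. Amer. Math. Soc. {\bf 301}, 723 (1987).

\bibitem{Palais} R.~S.~Palais, Commun. Math. Phys. {\bf 69}, 19 (1979).

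\bibitem{Moser} J.~Moser, Indiana Univ. Math. J. {\bf 20}, 1077 (1971).

\bibitem{Aubin} T.~Aubin, J. Funct. Anal. {\bf 32}, 148 (1979).

\bibitem{Morrey} C.~B.~Morrey, Amer. J. Math. {\bf 80}, 198 (1958).

\bibitem{Jeanjean} L.~Jeanjean, Proc. Roy. Soc. Edinburgh A {\bf 129}, 787 (1999).

\bibitem{Struwe} M.~Struwe, Acta Math. {\bf 160}, 19 (1988).

\bibitem{Chrusciel} P.~T.~Chru\'sciel, Commun. Math. Phys. {\bf 137}, 289 (1991).

\end{thebibliography}

\end{document}
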